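# An entropy proof of the quantitative stratification theorem for stationary connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu Wang proved sharp Minkowski bounds and rectifiability for the singular strata of a stationary connection. We give a short proof that uses no Reifenberg theorem, no rectifiability criterion in terms of Jones numbers, and no inductive covering. We put a probability measure on the stratum and run the heat flow. One entropy identity gives the volume bound. The nonnegative remainder in the same identity gives rectifiability.

## 1. Introduction

### 1.1. The theorem

Let $(M^n,g)$, $n\ge4$, satisfy $|\sec|\le K^2$ and $\operatorname{inj}\ge K^{-1}$ on $B_{16}(p)$, where $K\le 1/100$. Let $A$ be a connection whose curvature $F$ satisfies $\int_{B_{16}(p)}|F|^2dV\le\Lambda$. Here $|F|^2=\sum_i|\iota_{e_i}F|^2$ in an orthonormal frame. Assume that $A$ is *stationary*:
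$$
\int\Big(|F|^2\operatorname{div}X-4\sum_i\langle\iota_{\nabla_{e_i}X}F,\iota_{e_i}F\rangle\Big)dV=0 \tag{1}
$$
for all smooth compactly supported vector fields $X$. Put $\mu_A=|F|^2dV$ and $\theta_A(x,r)=r^{4-n}\mu_A(B_r(x))$.

We use the definitions of [W]. Fix $\tau=\tau(n)\in(0,\frac12)$. The connection is *$(\ell,\epsilon)$-symmetric in $B_r(x)$* if there are $x_0,\dots,x_\ell\in B_{r/2}(x)$ such that:

- $|\theta_A(x_i,2r)-\theta_A(x_i,2\epsilon r)|\le\epsilon$ for every $i$;
- each $x_i$ with $i\geq1$ has distance at least $\tau r$ from the affine span of its predecessors;
- the affine span of all the $x_i$ meets $B_{r/10}(x)$.

Affine notions refer to normal coordinates at $x$. A *tangent measure* at $x$ is a weak-$*$ limit on $T_xM$ of measures $s_j^{4-n}\mu_A(\exp_x(s_j\,\cdot))$ with $s_j\to0$. It is *$\ell$-symmetric* if it is invariant under translations by an $\ell$-dimensional subspace. The strata are
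$$
\begin{aligned}
S^k_{\epsilon,r}&=\{y\in B_1(p): A\text{ is not }(k+1,\epsilon)\text{-symmetric in }B_s(y)\text{ for any }s\in[r,1]\},\\
S^k_\epsilon&=\textstyle\bigcap_{r>0}S^k_{\epsilon,r},\\
S^k&=\{y\in B_1(p):\text{no tangent measure at }y\text{ is }(k+1)\text{-symmetric}\}.
\end{aligned}
$$
A set is *$k$-rectifiable* if countably many Lipschitz images of subsets of $\mathbb R^k$ cover it up to an $\mathcal H^k$-null set. The following statement comprises the three main theorems of [W, §1.3].

**Theorem 1.** *Let $0\le k<n$ and $\epsilon>0$.*

1. *There is $C=C(n,\Lambda,\epsilon)$ such that, for all $r>0$,*
$$\operatorname{Vol}\big(B_r(S^k_{\epsilon,r})\cap B_1(p)\big)\le Cr^{n-k}.$$
*The same bound holds for $S^k_\epsilon$, and $\mathcal H^k(S^k_\epsilon)\le C$.*
2. *$S^k_\epsilon\subset S^k$, and both sets are $k$-rectifiable.*
3. *For $\mathcal H^k$-almost every $y\in S^k$ there is a unique $k$-plane $V\subset T_yM$ such that every tangent measure at $y$ is invariant under $V$.*

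### 1.2. Previous proofs

The quantitative stratification of Cheeger and Naber [CN] gives bounds of order $r^{n-k-\eta}$ for every $\eta>0$. Naber and Valtorta [NV1] obtained the sharp exponent and rectifiability for stationary harmonic maps. Wang [W] adapted their proof to connections. It has three parts:

- an $L^2$ estimate for approximation by planes;
- the discrete and rectifiable Reifenberg theorems;
- a covering argument, with inductions on the scale and on the energy.

The simplest version known to me keeps this structure. It uses the simplified covering of [NV2], the Reifenberg theorems in the forms of Miśkiewicz [Mi] or Edelen–Naber–Valtorta [ENV], and, optionally, the rectifiability criterion of Azzam–Tolsa [AT]. Each of these results needs a substantial multiscale construction. Current applications, such as [HXZ], still rely on the Reifenberg theorems.

### 1.3. What is new

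Theorem 1 is Wang's. What is new is the proof, which eliminates the second and third parts above. Its core is a direct proof of the following Euclidean statement.

Write $D(y,s)$ for a closed Euclidean ball, $\Sigma_r=\{\operatorname{dist}(\cdot,\Sigma)\le r\}$, and $|\Sigma_r|$ for Lebesgue measure. We identify quadratic forms with symmetric matrices.

**Theorem 2.** *Let $m\ge0$, $0\le k<n$, $\delta>0$ and $0\le\rho<R$. Let $z\mapsto P_z$ be a locally integrable field of nonnegative quadratic forms on $\mathbb R^n$, and put*
$$Q(y,s)=s^{-m}\int_{D(y,s)}P_z\,dz.$$
*Let $\Sigma$ be a compact subset of a closed ball of radius $R$. Assume:*

- **(H1)** *$\displaystyle\int|z-y|^{-m-2}P_z(z-y)\,dz\le\Lambda_0$ for every $y\in\Sigma_R$.*
- **(H2)** *$Q(y,s)$ has at least $n-k$ eigenvalues $\ge\delta$ whenever $y\in\Sigma$ and $\rho<s\le R$.*

*Then, with $C=C(n,m)$:*

- **(a)** *$|\Sigma_r|\le Ce^{C\Lambda_0/\delta}R^kr^{n-k}$ for every positive $r\in[\rho,R]$.*
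- **(b)** *If $\rho=0$, then $\Sigma$ is $k$-rectifiable.*

Section 2 proves (a), and Section 3 proves (b). Section 4 deduces Theorem 1, including the Riemannian case. There (H1) comes from the monotonicity formula, and (H2) expresses the lack of symmetry.

No lemma of [W] or [NV1] is assumed. Besides basic measure theory and the local facts recalled in §4.1, we use two textbook results [KS]:

- *Doob's theorem.* An $L^1$-bounded submartingale with continuous paths converges almost surely.
- *Blumenthal's law.* If $W$ is a Brownian motion started at $0$, then every random variable measurable with respect to $\bigcap_{t>0}\sigma(W_s:s\le t)$ is almost surely constant.

**Sources of ideas.** The functional in Lemma 3 is the flat case of Perelman's entropy, in Ni's form for the heat equation [Ni]. Lemma 4 is a Gaussian version of the $L^2$ estimate of [NV1]. The process in Section 3 is Eldan's stochastic localization [E], in the Bayesian form described in [KP]. Conditional variance under Gaussian noise was related to dimension in [WV]. De Philippis, Gennaioli, Pigati and Rindler [DGPR] recently used heat-flow entropy to bound, on thin sets, measures that satisfy a first-order PDE. The measure we evolve satisfies no equation. The blow-up arguments of Section 4 are of the standard kind found in [L, T, W].

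## 2. The volume bound

After translating and replacing $P_z$ by $R^{n-m}P_{Rz}$, we may assume that $R=1$ and $\emptyset\ne\Sigma\subset D(0,1)$.

### 2.1. The heat flow of a measure

Let $\nu$ be any probability measure on $D(0,2)$. Put
$$G_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t},\qquad u(\cdot,t)=G_t*\nu,\qquad f=\log u.$$
For a function $h(x,t)$, write $\langle h\rangle_t=\int h(x,t)u(x,t)\,dx$.

Since $\nu$ has compact support, $u$ has Gaussian decay in $x$, while $f$ and its derivatives grow at most polynomially. Both statements are locally uniform in $t>0$. This justifies the differentiations, the integrations by parts and the use of Duhamel's formula below.

Define a probability measure, its mean and its normalized covariance by
$$
d\nu_{x,t}(y)=\frac{G_t(x-y)}{u(x,t)}\,d\nu(y),\qquad a=\int y\,d\nu_{x,t},\qquad \Gamma=\frac1t\int(y-a)\otimes(y-a)\,d\nu_{x,t}.
$$
Differentiation gives $\nabla f=(a-x)/t$ and
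$$N:=-t\nabla^2f=I-\Gamma .$$
Let $\gamma_1\ge\dots\ge\gamma_n\ge0$ be the eigenvalues of $\Gamma$, and set
$$
\beta=\sum_{i>k}\gamma_i,\qquad \mathcal E=\sum_{i\le k}(1-\gamma_i)^2+\sum_{i>k}(\gamma_i+\gamma_i^2).
$$
Thus $\beta$ measures how far $\nu_{x,t}$ is from lying in a $k$-plane, and $\mathcal E$ measures how far $\Gamma$ is from a projection of rank $k$. Expanding $(1-\gamma_i)^2$ for $i>k$ gives
$$
\operatorname{tr}N^2=n-k+\mathcal E-3\beta. \tag{2}
$$

Let $\mathcal L=\partial_t-\frac12\Delta-\nabla f\cdot\nabla$. Then
$$
(\partial_t-\tfrac12\Delta)(hu)=u\,\mathcal Lh,\qquad\text{so}\qquad \frac d{dt}\langle h\rangle_t=\langle\mathcal Lh\rangle_t. \tag{3}
$$
The equation $\partial_tf=\frac12\Delta f+\frac12|\nabla f|^2$, differentiated twice, gives $\mathcal L\nabla^2f=(\nabla^2f)^2$. Hence
$$
\mathcal Lf=-\tfrac12|\nabla f|^2,\qquad t\,\mathcal LN=N-N^2=N\Gamma. \tag{4}
$$
Finally, integration by parts and $\Gamma\ge0$ give
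$$
0\le t\langle|\nabla f|^2\rangle_t=\langle\operatorname{tr}N\rangle_t\le n. \tag{5}
$$

**Lemma 3.** *For $0<r\le1$,*
$$
\int_{r^2}^1\langle\mathcal E\rangle_t\frac{dt}t\le 2\log\Big(r^{n-k}\sup_xu(x,r^2)\Big)+3\int_{r^2}^1\langle\beta\rangle_t\frac{dt}t+C(n).
$$

*Proof.* Let $\mathcal W(t)=-\langle2f+\operatorname{tr}N\rangle_t$. By (3), (4), (5) and then (2),
$$
t\,\mathcal W'(t)=\langle\operatorname{tr}N^2\rangle_t=n-k+\langle\mathcal E\rangle_t-3\langle\beta\rangle_t .
$$
Integrate against $dt/t$ over $[r^2,1]$. At the lower end, (5) gives $-\mathcal W(r^2)\le2\log\sup u(\cdot,r^2)+n$. At the upper end, $\mathcal W(1)\le-2\langle f\rangle_1\le C(n)$, because $-2f(x,1)\le n\log2\pi+(|x|+2)^2$ and $\langle|x|^2\rangle_1\le n+4$. ∎

### 2.2. Using the hypotheses

**Lemma 4.** *Let $\rho\le r\le1$, with $r=0$ allowed if $\rho=0$. If $\nu$ is supported in $\Sigma_r$, then*
$$\int_{r^2}^1\langle\beta\rangle_t\frac{dt}t\le C(n,m)\frac{\Lambda_0}\delta .$$

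*Proof.* Put $J_y(\sigma)=\int_{D(y,\sigma)}P_z(z-y)\,dz$. For $y\in\Sigma_r$ and $b>0$, Fubini's theorem and (H1) give
$$
\int_0^\infty s^{-m-2}J_y(bs)\frac{ds}s\le\frac{b^{m+2}}{m+2}\Lambda_0. \tag{6}
$$

Fix $x\in\mathbb R^n$ and $t=s^2$ with $r<s\le1$. Let $y_*$ be a point of $\Sigma$ nearest to $x$. Every $y\in\Sigma_r$ satisfies $|x-y_*|\le|x-y|+s$, so
$$D(y_*,s)\subset D(y,2s+2|x-y|).$$
For each $z$ we have
$$\int P_z(z-y)\,d\nu_{x,t}(y)=P_z(z-a)+t\operatorname{tr}(P_z\Gamma)\ge t\operatorname{tr}(P_z\Gamma).$$
Integrating over $z\in D(y_*,s)$ gives
$$
\int J_y(2s+2|x-y|)\,d\nu_{x,t}(y)\ge s^{m+2}\operatorname{tr}\big(Q(y_*,s)\Gamma\big)\ge\delta s^{m+2}\beta(x,t).
$$
For the last inequality, (H2) gives $Q(y_*,s)\ge\delta\Pi$ for an orthogonal projection $\Pi$ of rank $n-k$, and $\operatorname{tr}(\Pi\Gamma)$ is at least the sum of the $n-k$ smallest eigenvalues of $\Gamma$.

Multiply the outer inequality by $u(x,t)$, integrate in $x$, and substitute $x=y+s\xi$:
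$$
\delta\langle\beta\rangle_{s^2}\le\iint s^{-m-2}J_y\big((2+2|\xi|)s\big)\,G_1(\xi)\,d\xi\,d\nu(y).
$$
Now integrate against $dt/t=2\,ds/s$ and apply (6). This proves the lemma, since $\int(2+2|\xi|)^{m+2}G_1(\xi)\,d\xi<\infty$. ∎

**Proof of Theorem 2(a).** Let $\nu$ be normalized Lebesgue measure on $\Sigma_r$. Then $u\le1/|\Sigma_r|$. Since $\mathcal E\ge0$, Lemmas 3 and 4 give
$$0\le2\log\frac{r^{n-k}}{|\Sigma_r|}+C\frac{\Lambda_0}\delta+C.\qquad∎$$

## 3. Rectifiability

We prove Theorem 2(b). Let $\rho=0$. For $s\le 1$, apply (a) to $\Sigma\cap D(x,s)$ with $R=s$, and let $r\to0$. Hausdorff measure is bounded by a dimensional multiple of upper Minkowski content, so
$$\mathcal H^k(\Sigma\cap D(x,s))\le C's^k$$
with $C'$ independent of $x$ and $s$. In particular $\mathcal H^k(\Sigma)<\infty$, and the bound extends to all $s>0$.

We may assume $\mathcal H^k(\Sigma)>0$. Let $\nu$ be the normalized restriction of $\mathcal H^k$ to $\Sigma$. Summing over annuli of width $r$ gives $\sup u(\cdot,r^2)\le C''r^{k-n}$. Lemmas 3 and 4 therefore yield
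$$
\int_0^1\langle\mathcal E\rangle_t\frac{dt}t<\infty. \tag{7}
$$

Let $Y$ have law $\nu$, let $W$ be an independent standard Brownian motion in $\mathbb R^n$, and put $X_t=Y+W_t$. Then $X_t$ has density $u(\cdot,t)$, and the law of $Y$ given $X_t=x$ is $\nu_{x,t}$.

**Step 1: $N^2(X_t,t)$ converges almost surely as $t\downarrow0$.**

Fix $v$ with $|v|\le1$, and let $\phi=\sqrt{1+|Nv|^2}$. This is a convex function of $Nv$. By (4), computing in an eigenbasis of $\Gamma$ at the given point,
$$
t\,\mathcal L\phi\le\frac{Nv\cdot N\Gamma v}{\phi}=\sum_i\frac{\gamma_i(1-\gamma_i)^2v_i^2}{\phi}\le2\mathcal E. \tag{8}
$$
To see the last inequality, note that $\phi\ge1$ and $\phi\ge|1-\gamma_i||v_i|$, so $\gamma_i|v_i|\le2\phi$. A term with $i\le k$ is thus at most $2(1-\gamma_i)^2$. A term with $i>k$ is at most $\gamma_i|1-\gamma_i|\le\gamma_i+\gamma_i^2$.

By (3), (8) and Duhamel's formula, for $0<s<t\le1$,
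$$
(\phi u)(\cdot,t)\le G_{t-s}*(\phi u)(\cdot,s)+2\int_s^tG_{t-\sigma}*(\mathcal Eu)(\cdot,\sigma)\frac{d\sigma}\sigma. \tag{9}
$$
Let $\mathcal F_t$ be generated by $(X_\sigma)_{\sigma\ge t}$. These $\sigma$-fields increase as $t$ decreases. For $\sigma<t$ and $h\ge0$, independence of increments and Bayes' formula give
$$
\mathbb E\big[h(X_\sigma,\sigma)\mid\mathcal F_t\big]=\frac{\big(G_{t-\sigma}*(hu)(\cdot,\sigma)\big)(X_t)}{u(X_t,t)} .
$$
So (9) says that
$$Z_t=\phi(X_t,t)+2\int_t^1\mathcal E(X_\sigma,\sigma)\frac{d\sigma}\sigma$$
satisfies $Z_t\le\mathbb E[Z_s\mid\mathcal F_t]$ for $s<t$. That is, $Z$ is a nonnegative continuous submartingale in the time variable $1/t$.

By (5), $\langle\phi\rangle_t\le2+\langle\operatorname{tr}\Gamma\rangle_t\le n+2$. Together with (7), this shows that $Z$ is bounded in $L^1$. By Doob's theorem, $Z_t$ converges almost surely as $t\downarrow0$. Its integral term converges by (7). Hence $|N(X_t,t)v|^2$ converges. Polarization, using the vectors $v=(e_i+e_j)/2$, proves the claim.

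**Step 2: a normal space at almost every point.**

By Step 1, (7) and Fubini's theorem, the following holds for $\nu$-almost every $y$. Almost surely, $N^2(y+W_t,t)$ converges and $\int_0^1\mathcal E(y+W_t,t)\,dt/t<\infty$.

By Blumenthal's law, the limit is a deterministic matrix $\Pi_y$. Along almost every path, $\mathcal E\to0$ on some sequence of times tending to $0$. Hence $\Pi_y$ is an orthogonal projection of rank $n-k$.

Next let $h_y(x,t)=\min\{1,|N(y-a)|^2/t\}$, where $N$ and $a$ are evaluated at $(x,t)$. Then
$$
\int h_y(x,t)\,d\nu_{x,t}(y)\le\min\Big\{1,\sum_i\gamma_i(1-\gamma_i)^2\Big\}\le2\mathcal E(x,t).
$$
The second inequality is trivial if $\mathcal E>1$. Otherwise all $\gamma_i\le2$, and it holds term by term. So (7) gives
$$\int_0^1\mathbb E\,h_y(y+W_t,t)\,\frac{dt}t<\infty\qquad\text{for $\nu$-almost every }y.$$

Using the operator norm, put
$$q_y(x,t)=\min\{1,\|N^2(x,t)-\Pi_y\|\}+h_y(x,t).$$
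For $\nu$-almost every $y$, we have $\int_{s^2}^{2s^2}\mathbb E\,q_y(y+W_t,t)\,dt/t\to0$ as $s\to0$. For the first summand this is bounded convergence, and for the second it is the tail of a convergent integral.

On the cylinder $T(y,s)=D(y,2s)\times[s^2,2s^2]$ we have $G_t(x-y)/t\ge c(n)s^{-n-2}$. Therefore, for $\nu$-almost every $y$,
$$
\text{the mean of $q_y$ over $T(y,s)$ tends to $0$ as $s\to0$.} \tag{10}
$$

**Step 3: Lipschitz graphs.**

Let $E_j$ be the set of those $y$ for which the mean in (10) is less than $2^{-n}/160$ for all $s<1/j$. These sets cover $\nu$-almost all of $\Sigma$.

Take $y,y'\in E_j$ with $0<s=|y-y'|<1/j$. The set $D(y,s)\times[s^2,2s^2]$ lies in both $T(y,s)$ and $T(y',s)$, and fills the fraction $2^{-n}$ of each. So it contains a point $(x,t)$ with $q_y+q_{y'}<1/80$. At this point,
$$|N(y-y')|^2\le2|N(y-a)|^2+2|N(y'-a)|^2\le\frac{2t}{80}\le\frac{4s^2}{80}.$$
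Hence
$$|\Pi_y(y-y')|^2\le|N(y-y')|^2+\frac{s^2}{80}\le\frac{|y-y'|^2}{16}.$$

Split $E_j$ into finitely many pieces of diameter less than $1/j$, on each of which $\|\Pi_y-\Pi\|\le\frac14$ for one orthogonal projection $\Pi$ of rank $n-k$. Any two points of such a piece satisfy $|\Pi(y-y')|\le\frac12|y-y'|$. The piece is therefore a Lipschitz graph over a subset of the $k$-plane $\ker\Pi$. This proves Theorem 2(b). ∎

## 4. Stationary connections

### 4.1. Coordinates and (H1)

We recall two standard local facts.

*Coordinates.* There is $c=c(n)\in(0,1)$ such that every point of $B_1(p)$ is the origin of a smooth chart, defined on a subset of $B_2(p)$, in which
$$\tfrac12|v|\le|v|_g\le2|v|,\qquad|\partial g|\le C(n).$$
The chart contains $\Omega=D(0,4c)$ and the minimizing geodesics between points of $\Omega$. Harmonic coordinates have these properties [JK]. In the flat case, Cartesian coordinates do.

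The geodesic equation gives
$$
\exp_y^{-1}z=z-y+O(|z-y|^2)\qquad(y,z\in\Omega), \tag{11}
$$
with a dimensional constant. At most $C(n)$ of the sets $D(0,c)$ are needed to cover $B_1(p)$, so it suffices to work in one of them.

*Monotonicity* [P, T]. For $y\in B_2(p)$, $d=d_g(y,\cdot)$ and $0<\sigma<s\le8$,
$$
e^{Cs^2}\theta_A(y,s)-e^{C\sigma^2}\theta_A(y,\sigma)\ge4\int_{B_s(y)\setminus B_\sigma(y)}d^{4-n}|\iota_{\nabla d}F|^2\,dV, \tag{12}
$$
where $C=C(n)$. This follows by testing (1) with radial cutoffs of $d\nabla d$ and using the Hessian comparison $|\nabla(d\nabla d)-I|\le Cd^2$. In particular, $\theta_A(y,s)\le C(n)\Lambda$.

We will apply Theorem 2 in the chart, with
$$m=n-4,\qquad P_z(v)=|\iota_vF(z)|_g^2\,\sqrt{\det g(z)}\;\mathbf 1_\Omega(z).$$
Let $y,z\in\Omega$. Since $d\nabla d(z)=-\exp_z^{-1}y$, formula (11) gives
$$|\iota_{z-y}F|^2\le2d^2|\iota_{\nabla d}F|^2+Cd^4|F|^2.$$
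Therefore
$$
\int|z-y|^{2-n}P_z(z-y)\,dz\le C\int_{B_8(y)}\big(d^{4-n}|\iota_{\nabla d}F|^2+d^{6-n}|F|^2\big)dV\le C(n)\Lambda. \tag{13}
$$
The first term is bounded by (12). For the second, sum over dyadic annuli and use $\theta_A\le C\Lambda$. This is (H1).

### 4.2. Blow-ups and (H2)

Let $\lambda(y,s)$ be the $(k+1)$-st smallest eigenvalue of $Q(y,s)$. It is continuous in $y$. For $0<\delta\le c$ and $\rho\geq 0$, define the compact set
$$\Sigma(\delta,\rho)=\{y\in D(0,c):\lambda(y,s)\ge\delta\text{ for all }\rho<s\le\delta\}.$$
If $\rho<\delta$, cover it by $C(n)\delta^{-n}$ closed balls of radius $\delta$, and apply Theorem 2 to each piece with $R=\delta$. We obtain
$$
\begin{gathered}
|\Sigma(\delta,\rho)_r|\le C(n,\Lambda,\delta)\,r^{n-k}\quad\text{for positive }r\in[\rho,\delta],\\
\Sigma(\delta,0)\text{ is $k$-rectifiable and has finite $\mathcal H^k$-measure.}
\end{gathered} \tag{14}
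$$

It remains to compare these sets with the strata. Consider connections $A_j$ on manifolds $(M_j,g_j)$ as in §1.1, with the same $n$ and $\Lambda$, each with a chart as above. Given $y_j\in D(0,c)$ and $s_j\to0$, put
$$\mu_j(E)=s_j^{4-n}\mu_{A_j}(y_j+s_jE).$$
By (12), these measures are locally uniformly bounded. After passing to a subsequence, they converge weak-$*$ to a measure $\mu_\infty$ on $\mathbb R^n$, and the matrices $g_j(y_j+s_j\,\cdot)$ converge locally uniformly to a constant metric $g_\infty$. When the connection, chart and point are fixed, (11) shows that these limits are exactly the tangent measures.

**Lemma 5.** *In this situation the following hold.*

1. *If $v_j\to v$ and $Q_j(y_j,Ls_j)(v_j)\to0$ for every $L>0$, then $\mu_\infty$ is invariant under translations along $v$.*
2. *Suppose $s_j=\delta_j^{1/n}\sigma_j$, where $0<\sigma_j\le\delta_j\to0$ and $\lambda_j(y_j,\sigma_j)<\delta_j$. Then $\mu_\infty$ is invariant under a $(k+1)$-dimensional subspace.*
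3. *If $\mu_\infty$ is invariant under a $(k+1)$-dimensional subspace $V$, then there is $b>0$ such that $A_j$ is $(k+1,\epsilon)$-symmetric in $B_{bs_j}(y_j)$ for all large $j$.*

*Proof.* 1. Let $\varphi$ be smooth and supported in $D(0,L)$. Test (1) with $X(z)=\varphi((z-y_j)/s_j)\,v_j$. The Christoffel symbols are bounded, so $\nabla X=s_j^{-1}d\varphi\otimes v_j+O(1)$. Multiply by $s_j^{5-n}$ and use Cauchy–Schwarz:
$$
\Big|\int\partial_{v_j}\varphi\,d\mu_j\Big|\le C\Big(\sqrt{Q_j(y_j,Ls_j)(v_j)}+s_j\Big),
$$
with $C$ independent of $j$. Hence $\partial_v\mu_\infty=0$.

2\. Let $v_j$ be a unit eigenvector for one of the $k+1$ smallest eigenvalues of $Q_j(y_j,\sigma_j)$. For fixed $L$ and large $j$ we have $Ls_j\le\sigma_j$, and so
$$Q_j(y_j,Ls_j)(v_j)\le\Big(\frac{\sigma_j}{Ls_j}\Big)^{n-4}\delta_j=L^{4-n}\delta_j^{4/n}\to0.$$
Pass to a subsequence along which $k+1$ orthonormal such eigenvectors converge, and apply part 1.

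3\. Let $\vartheta(b)=b^{4-n}\mu_\infty(\{|z|_{g_\infty}<b\})$. Call $b$ *regular* if the sphere $\{|z|_{g_\infty}=b\}$ is $\mu_\infty$-null. All but countably many $b$ are regular.

After rescaling, $B_{bs_j}(y_j+s_jv)$ lies between the $g_\infty$-balls about $v$ of radii $b\pm o(1)$. By invariance under $V$,
$$
\theta_{A_j}(y_j+s_jv,\,bs_j)\to\vartheta(b)\qquad\text{for all $v\in V$ and all regular $b$.} \tag{15}
$$
By (12), $\vartheta$ is nondecreasing on the regular values, so it has a finite limit along them as $b\downarrow0$. Choose $b$ such that $2b$ and $2\epsilon b$ are regular and $|\vartheta(2b)-\vartheta(2\epsilon b)|<\epsilon$.

Fix $\tau'\in(\tau,\frac12)$. Let $v_0=0$, and let $v_1,\dots,v_{k+1}\in V$ be $g_\infty$-orthogonal of length $\tau'b$. By (15) and (11), for large $j$ the points $y_j+s_jv_i$ satisfy all the conditions for $(k+1,\epsilon)$-symmetry in $B_{bs_j}(y_j)$. ∎

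### 4.3. Proof of Theorem 1

**Part 1.** We claim that there is $\delta=\delta(n,\Lambda,\epsilon)\in(0,c/2]$ such that
$$
S^k_{\epsilon,r}\cap D(0,c)\subset\Sigma(\delta,r/\delta)\qquad\text{for all }r>0. \tag{16}
$$
Otherwise there are $\delta_j\to0$, connections $A_j$, points $y_j\in S^k_{\epsilon,r_j}(A_j)\cap D(0,c)$ and scales $\sigma_j$ with
$$r_j/\delta_j<\sigma_j\le\delta_j,\qquad\lambda_j(y_j,\sigma_j)<\delta_j.$$
Put $s_j=\delta_j^{1/n}\sigma_j$, so that $r_j/s_j\to0$. By parts 2 and 3 of Lemma 5, along a subsequence $A_j$ is $(k+1,\epsilon)$-symmetric in $B_{bs_j}(y_j)$ for a fixed $b>0$. But $r_j\le bs_j\le1$ for large $j$. This contradicts the choice of $y_j$ and proves (16).

For $r<\delta^2$, the geodesic $r$-neighbourhood of $S^k_{\epsilon,r}\cap D(0,c)$ lies in $\Sigma(\delta,r/\delta)_{r/\delta}$. Applying (14) and summing over the charts gives
$$\operatorname{Vol}\big(B_r(S^k_{\epsilon,r})\big)\le C(n,\Lambda,\epsilon)\,r^{n-k}.$$
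Since $S^k_\epsilon\subset S^k_{\epsilon,r}$, the same bound holds for $S^k_\epsilon$. Letting $r\to0$ bounds $\mathcal H^k(S^k_\epsilon)$. For $r\ge\delta^2$, the required volume estimates follow from $\operatorname{Vol}(B_1(p))\le C(n)$.

**Part 2.** Apply Lemma 5 with a fixed connection and a fixed point $y\in B_1(p)\cap D(0,c)$. If $y\notin S^k$, part 3 of the lemma shows that $y\notin S^k_\epsilon$. If $y\notin\Sigma(c/j,0)$ for every $j\ge1$, part 2 of the lemma produces a $(k+1)$-symmetric tangent measure at $y$. Thus
$$
S^k_\epsilon\subset S^k,\qquad S^k\cap D(0,c)\subset\bigcup_{j\ge1}\Sigma(c/j,0). \tag{17}
$$
Rectifiability now follows from (14).

**Part 3.** The case $k=0$ is trivial, so let $k\ge1$. By (17), it suffices to treat the points of $S^k$ in one set $\Sigma=\Sigma(\delta,0)$. By (13), for every $y\in\Sigma$,
$$\eta_s(y):=\int_{D(y,s)}|z-y|^{2-n}P_z(z-y)\,dz\ \downarrow\ 0\qquad\text{as }s\downarrow0.$$
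By (14) and Egorov's theorem, $\mathcal H^k$-almost all of $\Sigma$ is covered by countably many compact sets $E\subset\Sigma$ such that $E$ lies in a Lipschitz $k$-graph and $\eta_s\to0$ uniformly on $E$.

Apply the theorems of Rademacher and Lebesgue in the domain of the graph. At almost every $y\in E$ they give a $k$-plane $V$ such that
$$\operatorname{dist}(y+sv,E)=o(s)\qquad\text{for every }v\in V.$$

Fix such a point $y$, a tangent measure at $y$ obtained along scales $s_j\to0$, and $v\in V$. Choose $v_j\to v$ with $y_j':=y+s_jv_j\in E$. Since $s_jv_j=(z-y)-(z-y_j')$,
$$s_j^2P_z(v_j)\le2P_z(z-y)+2P_z(z-y_j').$$
Given $L>0$, let $L'=L+|v|+1$. Integrating over $D(y,Ls_j)$ gives, for large $j$,
$$
Q(y,Ls_j)(v_j)\le2L^{4-n}(L')^{n-2}\big(\eta_{L's_j}(y)+\eta_{L's_j}(y_j')\big)\to0 .
$$
By part 1 of Lemma 5, the tangent measure is invariant along $v$. So every tangent measure at $y$ is invariant under $V$.

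Finally, suppose a different $k$-plane $V'$ had the same property. Then every tangent measure at $y$ would be invariant under $V+V'$, which has dimension at least $k+1$. Tangent measures exist, so this is impossible for $y\in S^k$. ∎
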